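# A Test of Mach's Principle with Pulsar Timing Data, Valid for Every Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Mach–Sciama dependence of the gravitational constant on surrounding masses, $\delta G/G=-k\,\delta U/c^2$, where Sciama's law is $k=1$. Gravimeters reach $k\sim1$ and solar system ranging reaches $10^{-4}$. The pulsar triple PSR J0337+1715 is more sensitive, but converting its timing limit into a limit on $k$ has required a model of neutron star matter. We remove this requirement by proving, in full general relativity, that among static fluid stars of given mass and radius the uniform star has the mass least sensitive to $G$. A second sharp bound covers anisotropic matter. If energy is conserved and the pulsar's radius is at most 14 km, published timing results give $|k|<1.4\times10^{-5}$ or $2.1\times10^{-5}$ at 95% confidence, depending on the timing noise model, for every equation of state. The corresponding annual gravimeter signal is below $4\times10^{-5}\ \mathrm{nm/s^2}$.

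## 1 Introduction

Mach's idea that local dynamics is governed by the other masses of the universe was given a testable form by Sciama (1953), who identified $c^2/G$ with $\sum m_i/r_i$. To measure how much of this dependence is real, we write

$$\frac{c^2}{G}=\text{const}+k\sum_i\frac{m_i}{r_i},\qquad \frac{\delta G}{G}=-k\,\frac{\delta U}{c^2},\tag{1}$$

where $U$ is the positive Newtonian potential. General relativity has $k=0$. The theory of Brans and Dicke (1961) realizes (1) with $k=1/(\omega+2)$.

Along the earth's eccentric orbit, (1) modulates $G$ with relative amplitude $1.65\times10^{-10}k$, and surface gravity by about $1.6\,k\ \mathrm{nm/s^2}$. Unzicker and Fabian (2006) searched four superconducting gravimeter records for this signal. Their fits gave $k$ between 1.1 and 4.3, which they judged insignificant against the noise. Absolute gravimetry bounds periodic changes of $G$ at $3\times10^{-9}$ (Dai 2021).

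Much stronger limits follow if energy is conserved. A position-dependent $G$ then makes self-gravitating bodies fall anomalously, and $k$ is the Nordtvedt parameter (Nordtvedt 1968; Haugan 1979). The lunar ranging result of Biskupek et al. (2021) corresponds to $k=(4.7\pm5.4)\times10^{-5}$, and Ke et al. (2026) reach similar precision. Ranging to Mercury gives $(-6.6\pm7.2)\times10^{-5}$ (Genova et al. 2018). Within Brans–Dicke theory, the Cassini experiment and planetary ephemerides give $k\lesssim2.5\times10^{-5}$ (Bertotti et al. 2003; Mariani et al. 2024).

The most sensitive probe is the free fall of the neutron star in PSR J0337+1715 (Archibald et al. 2018; Voisin et al. 2020, 2025). From it, Voisin et al. (2020) obtained $\omega>140\,000$ for an adopted equation of state. The timing measures only the product $ks$, where

$$s=-\frac{\partial\ln M}{\partial\ln G}\tag{2}$$

is the sensitivity of the pulsar's mass at fixed baryon number (Eardley 1975).

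The value of $s$ depends on matter above nuclear density, which is unknown. It has been computed for particular stellar models and summarized in approximate universal relations (Damour and Esposito-Farèse 1992; Yagi and Stepniczka 2021; Chehab and Minazzoli 2026). Horbatsch and Burgess (2012) avoided such models, but they bound the scalar charges of the stars rather than the underlying coupling. A model-free limit on $k$ needs a lower bound on $s$ in terms of observable quantities. We prove the best possible such bound in terms of mass and radius.

Comparison with the uniform star goes back to Buchdahl (1959); see also Martin and Visser (2003). The closest results known to us concern the proper mass $\int\sqrt{g_{rr}}\,dm$. It is minimized by a thin shell in general (Bizon et al. 1990), and by the uniform star among static fluids with decreasing density (Karkowski and Malec 2004). We instead need an *upper* bound on $\int\sqrt{-g_{tt}g_{rr}}\,dm$. Its two metric factors change in opposite directions when a star is made more centrally condensed, so a different argument is required.

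## 2 Analysis and reduction of the stellar structure

### 2.1 General method

We first relate the timing observable to $ks$. We then bound $s$ from the structure equations alone. Finally, we allow couplings that are not linear in the masses, as (1) is.

The relation to $k$ rests on three assumptions.

1. Non-gravitational physics is independent of position.
2. The motion derives from an action, so that energy is conserved.
3. To zeroth order in $k$, the pulsar is a static spherical solution of Einstein's equations with the ambient value of $G$.

These are the usual assumptions for a slowly rotating star in Brans–Dicke theory. We work to first order in $k$, as the solar system limits permit.

### 2.2 Input data

**Timing.** The pulsar has mass $1.436\,M_\odot$, so $GM/c^2=2.12$ km (Archibald et al. 2018). It moves with two white dwarfs. Let $G(1+\Delta)$ be the effective constant between the pulsar and either of them. From eight years of data, Voisin et al. (2025) find at 95% confidence

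$$|\Delta|<1.5\times10^{-6}\ \ \text{(PL)},\qquad|\Delta|<2.3\times10^{-6}\ \ \text{(RN)}.\tag{3}$$

Model PL attributes a slow timing residual to a small planet, and model RN attributes it to red noise. We carry both.

**Radius.** X-ray pulse profiles give the radii of three pulsars with nearly the same mass (68% intervals):

- PSR J0614−3329: $10.3^{+1.0}_{-0.9}$ km (Mauviard et al. 2025);
- PSR J0437−4715: $11.4^{+1.0}_{-0.6}$ km (Choudhury et al. 2024);
- PSR J0030+0451: $12.7^{+1.3}_{-1.0}$ km (Kini et al. 2026).

We adopt $R\le14$ km. Since these measurements have their own systematics, we also give results up to 20 km.

### 2.3 Response to a change of $G$

**Free fall.** A companion of mass $M_b$ at distance $d$ adds the same amount to the sum (1) throughout the pulsar. It therefore changes $G$ there by $\delta G/G=-kGM_b/(c^2d)$. By (2), the pulsar's rest energy rises by $ksGMM_b/d$, and the interaction energy becomes $-(1-ks)GMM_b/d$. The white dwarfs have sensitivities below $10^{-4}$, which we neglect. This gives the known relation

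$$\Delta=-ks.\tag{4}$$

**Structure equations.** From here on $c=1$, and we set $G=1$ after differentiating. The metric is

$$ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-2m(r)/r.$$

The centre is regular, $2m<r$ for $r>0$, and there is vacuum outside $r=R$. The energy density $\rho$ and tangential pressure $p_t$ are bounded and piecewise continuous, so density jumps are allowed. The radial pressure $p$ is continuous, with $p(R)=0$. Einstein's equations read

$$m'=4\pi r^2\rho,\qquad \nu'=\frac{m+4\pi r^3p}{r(r-2m)},\qquad p'=-(\rho+p)\nu'+\frac{2(p_t-p)}{r}.\tag{5}$$

We use the abbreviations

$$C=\frac MR,\quad y=\sqrt{1-2C},\quad v=\frac{4\pi r^3}{3},\quad P=p+2p_t,\quad E=e^{\nu+\lambda}.$$

Matching to the Schwarzschild exterior gives $E(R)=1$. Equations (5) give

$$E'=\frac{4\pi r^2(\rho+p)}{r-2m}\,E.\tag{6}$$

They also give $[E(m+4\pi r^3p)]'=4\pi r^2E(\rho+P)$, whose integral is Tolman's formula

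$$M=\int(\rho+P)E\,dv.\tag{7}$$

**Sensitivity.** We recall why $s$ is a pressure integral (Damour and Esposito-Farèse 1992). For a static solution, the total Lagrangian $L_g+L_m$ equals $-M$. It is stationary under changes of the metric and of the matter at fixed conserved particle numbers. Only the explicit factor $1/G$ in $L_g$ therefore contributes to the derivative, and $G\,\partial M/\partial G=L_g$.

The curvature scalar is $8\pi(\rho-P)$, so the volume part of $L_g$ is $\frac12\int(\rho-P)E\,dv$. The surface term at infinity is $-M/2$ (Gibbons and Hawking 1977). Hence

$$(1-2s)M=\int(\rho-P)E\,dv.\tag{8}$$

Adding (7) and using $\rho\,dv=dm$, we obtain

$$s=1-\frac1M\int_0^ME\,dm=\frac1M\int PE\,dv.\tag{9}$$

It remains to bound $E$ from above as a function of the enclosed mass.

### 2.4 Bounds on the sensitivity

**Arbitrary matter.** The first bound covers solid, anisotropic and multi-component stars.

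*Proposition 1. If $\rho\ge0$ and $p\ge0$, then*

$$s\ \ge\ s_0(C)=\frac{1-y}{1+y},\tag{10}$$

*and $s_0$ cannot be replaced by a larger function of $C$.*

*Proof.* By (6), $(\ln E)'\ge m'/(r-2m)\ge m'/(R-2m)$. Integration from $r$ to $R$ gives

$$E\le\sqrt{\frac{R-2M}{R-2m}}.$$

Thus $\int E\,dm\le Ry(1-y)$. Since $M=R(1-y^2)/2$, equation (9) gives (10).

For sharpness, take $p=0$, confine the matter to $R-\delta<r<R$, and define $p_t$ by (5). The first inequality above is then an equality, and the second tends to one as $\delta\to0$. ∎

**Fluid stars.** Let $\sigma=m/v$ be the mean density inside $r$. For any equation of state with $\rho$ a non-decreasing function of $p$, equation (5) makes $\rho$ non-increasing outwards, and hence also $\sigma$. This is the only property we need.

*Proposition 2. Suppose that $\rho\ge0$, $p_t=p\ge0$, and $\sigma$ is non-increasing. Then, with $\sin^2\theta=2C$ and $0<\theta<\pi/2$,*

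$$s\ \ge\ s_1(C)=\frac32-\frac{9y}{2}\int_0^1\frac{t^2\,dt}{\sqrt{1-2Ct^2}}=\frac32-\frac{9\cos\theta\,(\theta-\sin\theta\cos\theta)}{4\sin^3\theta}.\tag{11}$$

*Equality holds for the star of uniform density.*

*Proof.* Define

$$\Pi=pE,\qquad Q=Em+\Pi v,\qquad w=1+2E.$$

By (6), $E'\ge0$, so $0<E\le1$.

*Step 1: two identities.* From (5) and (6),

$$(\rho+p)E\nu'=E'\,\frac{m+4\pi r^3p}{4\pi r^3}=\Big(\frac\sigma3+p\Big)E'.$$

Since $\Pi'=pE'-(\rho+p)E\nu'$, it follows that

$$\Pi'=-\frac\sigma3E'.\tag{12}$$

Next, $Q'=mE'+4\pi r^2(\rho+p)E+v\Pi'$. By (6) the middle term is $(r-2m)E'$, and by (12) the last is $-mE'/3$. Therefore

$$Q'=\Big(r-\frac{4m}{3}\Big)E'.\tag{13}$$

*Step 2: bounds on $Q$.* As $\Pi(R)=0$, equation (12) gives $\Pi(r)=\frac13\int_r^R\sigma E'\,dr$. Because $\sigma$ is non-increasing,

$$\tfrac13\sigma(R)(1-E)\le\Pi\le\tfrac13\sigma(r)(1-E).$$

Insert this in $Q$, and use $m=\sigma(r)v\ge\sigma(R)v=Mr^3/R^3$. The result is

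$$\frac w3\,\frac{Mr^3}{R^3}\le Q\le\frac w3\,m.$$

Define $x(r)$ by $Q=\frac13Mw\,x^{3/2}$. Then $x>0$ for $r>0$, $x(R)=1$, and

$$r\le R\,x^{1/2},\qquad m\ge M\,x^{3/2}.\tag{14}$$

*Step 3: a monotone quantity.* Both inequalities in (14) bound the right side of (13) from above. Differentiating the definition of $x$, we find

$$\tfrac23Mx^{3/2}E'+\tfrac12Mw\,x^{1/2}x'=Q'\le\Big(Rx^{1/2}-\tfrac43Mx^{3/2}\Big)E'.$$

Divide by $Rx^{1/2}/2$ and use $w'=2E'$. This gives $Cwx'\le(1-2Cx)w'$, and therefore

$$\big[w^2(1-2Cx)\big]'=2w\big[(1-2Cx)w'-Cwx'\big]\ge0.\tag{15}$$

The function in brackets on the left is locally Lipschitz on $(0,R]$ and equals $9y^2$ at $R$. Hence $w^2(1-2Cx)\le9y^2$ throughout the star.

*Step 4: integration.* Put $t=(m/M)^{1/3}$. By (14), $x\le t^2\le1$, so $w^2(1-2Ct^2)\le9y^2$. Equivalently,

$$E\le\frac12\left(\frac{3y}{\sqrt{1-2Ct^2}}-1\right).\tag{16}$$

Substituting this and $dm=3Mt^2dt$ in (9) proves (11). If $\sigma$ is constant, every inequality in Steps 2–4 is an equality. ∎

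Both bounds increase with $C$. For $s_1$ this follows because $(1-2C)/(1-2Ct^2)$ decreases with $C$. An upper limit on the radius is thus sufficient. The expansion

$$s_1=\tfrac35C+\tfrac{24}{35}C^2+\tfrac{32}{35}C^3+\dots$$

begins with the Newtonian binding fraction of a homogeneous sphere, as it should.

### 2.5 Nonlinear couplings

If the field that determines $G$ is not a linear sum over the masses, a neutron star can partly screen it, and (4) changes. We treat this for massless scalar–tensor theories.

Let the matter coupling be $\alpha(\varphi)=\alpha_0+\beta_0(\varphi-\varphi_0)+\dots$, and let $q\alpha_0$ be the pulsar's scalar charge per unit mass. The field equation is $\Box\varphi=4\pi\alpha(\rho-P)$. To leading order in $\alpha_0$ at fixed $\beta_0$,

$$k=2\alpha_0^2(1+\beta_0),\qquad\Delta=-\alpha_0^2(1-q)\tag{17}$$

(Damour and Esposito-Farèse 1992). At this order the scalar is a test field on the star (5). The ratio $u=\alpha/\alpha_0$ obeys

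$$(au')'=\beta_0\tau u,\qquad u(\infty)=1,\qquad qM=\int\tau u\,dr,\tag{18}$$

where $a=r^2e^{\nu-\lambda}$ and $\tau=4\pi r^2E(\rho-P)$. For $\beta_0=0$ we have $u=1$, so (8) gives $q=1-2s$ and we recover (4).

Define

$$F[h]=\int_0^\infty(ah'^2+\beta_0\tau h^2)\,dr.$$

Stability against spherical scalar perturbations means $F[h]\ge0$ for all $h$ vanishing at infinity. This is automatic if $\beta_0\ge0$ and $\rho\ge P$.

*Proposition 3. Let $\beta_0\ge0$. Suppose that the star satisfies the hypotheses of Proposition 2, is stable in this sense, and has compactness at least $C$. Put $q_1=1-2s_1(C)$, assumed positive, and $z=-\frac12\ln(1-2C)$. Then*

$$q\le\bar q=\frac{q_1}{1+\beta_0q_1z}.\tag{19}$$

*Proof.* For $\beta_0=0$ this is Proposition 2, so let $\beta_0>0$. Integration by parts in (18) gives $F[u]=\beta_0qM$. It also gives $F[u+h]=F[u]+F[h]$ whenever $h$ vanishes at infinity. Thus $u$ minimizes $F$ among functions tending to 1.

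Outside the star $a=r(r-2M)$, so

$$\int_R^\infty\frac{dr}{a}=-\frac1{2M}\ln\Big(1-\frac{2M}R\Big)\ge\frac zM.$$

Choose a trial function equal to a constant $b$ inside the star, and with derivative proportional to $1/a$ outside. By (8) and (11), $\int\tau\,dr\le q_1M$. Therefore

$$\beta_0q\le\frac{(1-b)^2}{z}+\beta_0q_1b^2.$$

The choice $b=1/(1+\beta_0q_1z)$ gives (19). ∎

### 2.6 Rotation

The propositions concern static stars, whereas the pulsar spins at 366 Hz. Its rotational energy is about $2\times10^{-3}Mc^2$. We expect a correction to $s$ of that order, roughly 2% of $s_1$. This is an estimate and not part of the proofs, and we neglect the correction below.

## 3 Results

### 3.1 Limits on the Mach–Sciama coupling

Equations (4) and (11) give

$$|k|\le\frac{|\Delta|}{s_1(GM/Rc^2)}.\tag{20}$$

For arbitrary matter, $s_0$ replaces $s_1$. Table 1 evaluates both limits.

| Largest radius (km) | $s_1$ | $s_0$ | Fluid, PL | Fluid, RN | Any matter, PL |
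|---|---|---|---|---|---|
| 12 | 0.1342 | 0.1085 | 1.2 | 1.8 | 1.4 |
| 13 | 0.1213 | 0.0983 | 1.3 | 1.9 | 1.6 |
| **14** | **0.1106** | **0.0899** | **1.4** | **2.1** | **1.7** |
| 15 | 0.1017 | 0.0828 | 1.5 | 2.3 | 1.9 |
| 20 | 0.0725 | 0.0594 | 2.1 | 3.2 | 2.6 |

Table 1. Lower bounds on $s$, rounded down, and upper limits on $10^5|k|$, rounded up. The limits hold at 95% confidence, conditional on the stated radius.

For $R\le14$ km and every fluid equation of state,

$$|k|<1.4\times10^{-5}\ \ \text{(PL)},\qquad|k|<2.1\times10^{-5}\ \ \text{(RN)}.\tag{21}$$

These limits hold for either sign of $k$. They are respectively 11 and 7 times tighter than the lunar limit $|k|<1.5\times10^{-4}$ at the same confidence. Since the uniform star attains (11), no smaller limit follows from (3) and this radius without further information about the matter.

### 3.2 Scalar–tensor parameters

In Brans–Dicke theory, (20) gives $\omega>73\,000$ (PL) or $\omega>48\,000$ (RN) for every equation of state. Cassini gives about $40\,000$.

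For $\beta_0\ge0$, equations (17) and (19) give

$$\alpha_0^2\le\frac{|\Delta|}{1-\bar q},\qquad k\le\frac{2(1+\beta_0)|\Delta|}{1-\bar q}.\tag{22}$$

At 14 km we may take $q_1=0.7788$ and $z=0.1803$.

| $\beta_0$ | 0 | 1 | 5 | 10 | 25 |
|---|---|---|---|---|---|
| $10^6\alpha_0^2$ | 6.8 | 4.8 | 2.8 | 2.3 | 1.9 |
| $10^5k$ | 1.4 | 1.9 | 3.4 | 4.9 | 9.5 |

Table 2. Upper limits for nonlinear couplings, with model PL and $R\le14$ km. For model RN, multiply by $2.3/1.5$.

The limit on $\alpha_0^2$ is below the Cassini value of about $1.2\times10^{-5}$ for both noise models. The PL limit on $k$ stays below $10^{-4}$ up to $\beta_0=25$. For much larger $\beta_0$, screening leaves solar system ranging as the better test of $k$.

### 3.3 Machian signal

For the linear law (1), the limits (21) bound the annual modulation on earth by

$$\left|\frac{\delta G}{G}\right|<2.4\times10^{-15}\ \ \text{(PL)},\qquad\left|\frac{\delta G}{G}\right|<3.5\times10^{-15}\ \ \text{(RN)}.$$

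In the rigid-earth normalization of Unzicker and Fabian (2006), the gravimeter amplitude is below $4\times10^{-5}\ \mathrm{nm/s^2}$ in both cases. Their smallest fitted amplitude exceeds the limits (21) by a factor of more than $5\times10^4$. Under the assumptions of Section 2.1, the positive correlations found at all four stations cannot have a Machian origin.

## 4 Discussion and Outlook

The free-fall relation (4) and the measurement (3) are due to others. The new results are Propositions 1–3, which turn that measurement into limits valid for every equation of state. To our knowledge, (21) is the strongest limit on the Mach–Sciama coupling that uses no model of dense matter. It allows for phase transitions, quark cores and self-bound stars, and it weakens only slowly as the admitted radius grows.

We do not lower the figure $k<7\times10^{-6}$ implied by the Brans–Dicke limit of Voisin et al. (2020). That figure holds for an adopted equation of state and for positive $k$. It also rests on the shorter data set, in which the slow residual was left unmodelled. Our improvement over it is in range of validity, while our improvement over the gravimetric and solar system limits is numerical.

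Theories that violate energy conservation, or that screen the scalar by mechanisms other than (18), are not covered. Direct gravimetric searches do not need these assumptions and remain independent of our test.

The inequalities will apply unchanged to better timing data, and to other triples once their masses are known. PSR J0435+3233 is a promising case (Freire et al. 2026). On the theoretical side, the next steps are to include rotation rigorously and to replace the radius in (11) by the tidal deformability, which gravitational waves measure directly.

**Acknowledgement.** All observational inputs are taken from the publications cited. No data were reanalysed.
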